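\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\ccp}{\bbC P^2\sharp\bbC P^2}
\newcommand{\frD}{\mathfrak{D}}
\newcommand{\im}{\sqrt{-1}\,}

\title[Short proofs of two rigidity theorems]{On two rigidity theorems of Hasui for quasitoric manifolds over a cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article gives short proofs of two theorems of Hasui:
(1) every cohomology ring isomorphism between $(\ccp)$-bundle type quasitoric manifolds is induced by a weakly equivariant homeomorphism, and
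(2) every cohomology ring isomorphism between quasitoric manifolds over $I^3$ is induced by a homeomorphism.
For (1) we determine the square-zero classes with complex coefficients.
For (2) we recover the first Pontrjagin class from the cup product by means of the quadratic forms $w\mapsto vw^2$.
\end{abstract}

\maketitle

\section{Introduction}

Davis and Januszkiewicz \cite{DJ91} introduced quasitoric manifolds as topological analogues of smooth projective toric varieties.
Such a manifold has dimension $2n$ and carries a locally standard action of the torus $T^n$ whose orbit space is a simple polytope.
Its cohomology ring has an explicit presentation, and its classification has been guided by the \textit{cohomological rigidity problem} (see \cite{MS08}).

\begin{prob}
In which classes of quasitoric manifolds does the integral cohomology ring determine the homeomorphism type?
\end{prob}

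Positive answers are known for second Betti number two \cite{CP13}, over Pogorelov polytopes \cite{BEMPP17}, and for Bott manifolds, first up to dimension eight \cite{Cho15} and then in general \cite{CHJ25}.
On the other hand, Fu, Gong, Ivanov and Li \cite{FGIL26} have recently found counterexamples over the cube $I^n$ for every $n\geq 4$.

We are concerned with the two main theorems of Hasui \cite{Has17}, the second of which first appeared in \cite{Has13}.
The bundle-type manifolds of the first theorem are iterated equivariant bundles with fiber $\ccp$; their definition is recalled in Section 2.3.

\begin{thm}[Hasui]\label{thm:A}
If $M$ and $M'$ are $(\ccp)$-bundle type quasitoric manifolds, then every graded ring isomorphism $\varphi\colon H^*(M';\bbZ)\to H^*(M;\bbZ)$ is induced by a weakly equivariant homeomorphism $M\to M'$.
\end{thm}

\begin{thm}[Hasui]\label{thm:B}
If $M$ and $M'$ are quasitoric manifolds over $I^3$, then every graded ring isomorphism $\varphi\colon H^*(M';\bbZ)\to H^*(M;\bbZ)$ is induced by a homeomorphism $M\to M'$.
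\end{thm}

Our purpose is to give simpler proofs of both.
The key lemma for Theorem \ref{thm:A} in \cite{Has17} is a long divisibility analysis of a system of quadratic Diophantine equations.
We replace it by the remark that the two relations $ab=0$ and $a^2=b^2$ of $\ccp$ amount to the single relation $(a+\im b)^2=0$.
The complex square-zero classes are found by one comparison of coefficients (Lemma \ref{lem:square}).

For Theorem \ref{thm:B}, Hasui reduces the characteristic matrices to three infinite families and four exceptions.
He quotes Choi's theorem \cite{Cho15} for the Bott family, moves three exceptions into another family by explicit isomorphisms, and solves nine quadratic equations in nine unknowns for the last exception.
Here a single formula for the first Pontrjagin class covers two of the families, including the Bott manifolds, together with three of the exceptions (Lemma \ref{lem:I}).
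The last exception is settled by completing squares (Lemma \ref{lem:III}).
We use no earlier rigidity theorem for quasitoric manifolds.

Several ingredients are not new.
The reduction to Jupp's classification of $6$-manifolds and the stage-by-stage plan for Theorem \ref{thm:A} follow \cite{Has17}, and Lemma \ref{lem:lift} is a coordinate-free form of a computation made there.
Proposition \ref{prop:types} is a coarse version of the lists of Hasui and of DeVito \cite{DeV14}, who studied the same manifolds as biquotients.
Principal minors and integral square-zero classes were used for manifolds over cubes by Masuda and Panov \cite{MP08}.
The class $z$ in Lemma \ref{lem:I} is the analogue of the classes used for Bott manifolds by Choi, Masuda and Murai \cite{CMM15}.
Recovering the facet classes from the ring is also the strategy of \cite{BEMPP17} and \cite{HT26} for other families.

Section 2 collects the background and proves two general lemmas on isomorphisms.
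Theorem \ref{thm:A} is proved in Section 3.
In Section 4 we sort the quasitoric manifolds over $I^3$ into three types, and in Section 5 we prove Theorem \ref{thm:B}.

\section{Preliminaries}

Cohomology has integer coefficients unless otherwise stated.
A map $f$ between $T^n$-spaces is \textit{weakly equivariant} if $f(tx)=\psi(t)f(x)$ for some automorphism $\psi$ of $T^n$.

\subsection{Basics of quasitoric manifolds over $I^n$}

We recall some standard facts from \cite{DJ91} and \cite[Chapter 7]{BP15}.
Let $M$ be a quasitoric manifold over $I^n$.
The isotropy circle of each facet is given by a primitive vector of $\bbZ^n$, unique up to sign.
These $2n$ vectors are the columns of the \textit{characteristic matrix} $\lambda$, and the $n$ columns at any vertex form a basis of $\bbZ^n$.
The kernel $G$ of $\lambda\colon T^{2n}\to T^n$ is a torus acting freely on $(S^3)^n\subset(\bbC^2)^n$, where the two coordinates of the $i$-th $\bbC^2$ correspond to the $i$-th pair of opposite facets.
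The manifold $M$ is equivariantly homeomorphic to $(S^3)^n/G$.
Since both theorems concern homeomorphisms, we identify $M$ with this quotient and use its smooth structure.

The manifold $M$ is simply connected, and $V:=H^2(M)$ is the character group of $G$, that is, $\bbZ^{2n}$ modulo the rows of $\lambda$.
Let $x_i,y_i\in V$ be the characters by which $G$ acts on the two coordinates of the $i$-th $\bbC^2$.
Then $H^*(M)$ is torsion-free, and
\begin{equation}\label{eq:DJ}
H^*(M)=\Sym(V)/(x_1y_1,\dots,x_ny_n),\qquad p_1(M)=\sum_{i=1}^n(x_i^2+y_i^2).
\end{equation}
The submanifold over the facet belonging to $x_i$ is Poincar\'e dual to $x_i$, and its normal bundle is a complex line bundle whose Chern class is the restriction of $x_i$.
This submanifold is $(S^3)^{n-1}/\ker y_i$, so restriction identifies its second cohomology group with $V/\bbZ y_i$.

The only deep result we need is the following theorem, which we state in the form used in \cite{Has17}.

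\begin{thm}[Jupp \cite{Jup73}]\label{thm:Jupp}
Let $M$ and $M'$ be closed simply connected smooth $6$-manifolds with torsion-free cohomology and $H^3=0$.
A graded ring isomorphism $H^*(M')\to H^*(M)$ which preserves $w_2$ and $p_1$ is induced by a homeomorphism.
\end{thm}

\subsection{Frames}

\begin{df}
Let $V$ be a free abelian group of rank $n$.
A \textit{frame} on $V$ is a list of pairs $(x_1,y_1),\dots,(x_n,y_n)$ in $V$ such that every \textit{transversal} $(w_1,\dots,w_n)$, $w_i\in\{x_i,y_i\}$, is a basis of $V$.
Its \textit{ring} is $\Sym(V)/(x_1y_1,\dots,x_ny_n)$, with $V$ in degree two.
Two frames are \textit{equivalent} if they differ by reordering the pairs, interchanging the members of some pairs, and changing the signs of some members.
An isomorphism $V'\to V$ \textit{preserves} two given frames if it carries the first to a frame equivalent to the second.
\end{df}

The classes $x_i,y_i$ of Section 2.1 form a frame, because a transversal is a basis exactly when the complementary columns of $\lambda$ are.
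Passing to an equivalent frame only relabels the facets and changes signs of columns.

After changing the signs of some $y_i$, any frame can be written as
\begin{equation}\label{eq:xi}
y_i=\sum_j\xi_{ij}x_j,\qquad \xi_{ii}=1.
\end{equation}
The determinants of the transversals are the principal minors of $\xi=(\xi_{ij})$, so these minors are $\pm1$.
In particular $\xi_{ij}\xi_{ji}\in\{0,2\}$ for $i\neq j$.
The products $x_iy_i$ are linearly independent in $\Sym^2V$, since $x_i^2$ occurs only in the $i$-th of them.

For $n=2$ there are two possibilities.
If $\xi_{12}\xi_{21}=0$, we may assume $\xi_{21}=0$, and the relations are $x_2^2=0$ and $x_1^2=-\xi_{12}x_1x_2$.
Otherwise we may assume $\xi_{12}=2$ and $\xi_{21}=1$.
With $a=y_2$ and $b=x_2$, the frame is then equivalent to the \textit{standard frame}
\[ (a,b),\qquad (a-b,\,a+b), \]
whose relations are $ab=0$ and $a^2=b^2$.
In both cases the ring vanishes in degree six.

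\begin{lem}\label{lem:realize}
Let $M$ and $M'$ be quasitoric manifolds over $I^n$.
If a graded ring isomorphism $\varphi\colon H^*(M')\to H^*(M)$ preserves the frames, then it preserves $p_1$ and is induced by a weakly equivariant homeomorphism.
\end{lem}

\begin{proof}
The first claim is clear from \eqref{eq:DJ}.
The map $\varphi$ matches the $2n$ coordinate characters of $G'$ with those of $G$, up to sign and respecting the pairs.
Permute the coordinates of $(\bbC^2)^n$ accordingly, and conjugate those for which the sign is negative.
This gives a self-homeomorphism of $(S^3)^n$, equivariant with respect to the automorphism of $T^{2n}$ defined by the same rule.
That automorphism restricts to the isomorphism $G\to G'$ dual to $\varphi$.
Hence the map descends to a weakly equivariant homeomorphism $M\to M'$, which induces $\varphi$ on $H^2$ and therefore in all degrees.
\end{proof}

Call $U\subset V$ a \textit{base} of a frame if, after reordering the pairs, $U=\langle x_1,\dots,x_k\rangle$ and $y_1,\dots,y_k\in U$.
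The first $k$ pairs then form a frame on $U$.
The others form a frame on $V/U$, whose ring is the quotient of the original ring by the ideal generated by $U$.

\begin{lem}\label{lem:lift}
Let $\varphi$ be a graded isomorphism between the rings of two frames, on $V'$ and $V$, which maps a base $U'$ onto a base $U$.
Suppose that the maps $U'\to U$ and $V'/U'\to V/U$ preserve the frames, and that each pair of the frame on $V/U$ is linearly independent.
Then $\varphi$ preserves the frames.
\end{lem}

\begin{proof}
Let $(x',y')$ be a pair not lying in $U'$.
Up to equivalence, $\varphi(x')=x_j+r$ and $\varphi(y')=y_j+s$ with $j>k$ and $r,s\in U$.
Since $x'y'$ and $x_jy_j$ vanish in the respective rings, we have
\[ x_js+y_jr+rs=\sum_i c_i\,x_iy_i \quad\text{in }\Sym^2V \]
for some integers $c_i$.
The products $x_iy_i$ with $i>k$ are independent in $\Sym^2(V/U)$, so $c_i=0$ for $i>k$.
Thus $x_js+y_jr\in\Sym^2U$.
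As $x_j$ and $y_j$ are independent modulo $U$, this forces $r=s=0$.
\end{proof}

\subsection{Bundle-type quasitoric manifolds}

We recall the definition from \cite{Has17}.
For $j=1,2$, let $M_j$ be a quasitoric manifold over $P_j$ with torus $T_j$.
Let $\frD$ be the group of equivariant diffeomorphisms of $M_1$ which induce the identity of $P_1$.
A \textit{quasitoric $M_1$-bundle over $M_2$} is a smooth bundle $\pi\colon M\to M_2$ with fiber $M_1$ and structure group $\frD$, together with a smooth lift of the $T_2$-action which, in local trivializations, maps fibers to fibers by elements of $\frD$.
The fiberwise action of $T_1$ commutes with $T_2$, so $T:=T_1\times T_2$ acts on $M$.
A \textit{$(\ccp)$-bundle type quasitoric manifold} is obtained from a point by iterating this construction with fibers homeomorphic to $\ccp$.

The next lemma, also from \cite{Has17}, translates this definition into algebra. We include a proof.

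\begin{lem}\label{lem:bundle}
The total space $M$ is a quasitoric manifold over $P_1\times P_2$ with characteristic matrix
$\left(\begin{smallmatrix}\lambda_1&*\\0&\lambda_2\end{smallmatrix}\right)$,
where $\lambda_j$ is a characteristic matrix of $M_j$.
\end{lem}

\begin{proof}
Since $\frD$ acts trivially on $P_1$, we have $M/T_1=P_1\times M_2$, with $T_2$ acting on the second factor only.
So $M/T=P_1\times P_2$.
Moreover, for $q\in M$, an element of $T_2$ which fixes $\pi(q)$ moves $q$ within its $T_1$-orbit.
This gives an exact sequence of isotropy groups
\[ 1\to (T_1)_q\to T_q\to (T_2)_{\pi(q)}\to 1. \]
Hence the action is effective and has a fixed point, and $\dim T_q$ is the codimension of the smallest face of $P_1\times P_2$ containing the image of $q$.

By the homotopy sequence and the Serre spectral sequence of $\pi$, the manifold $M$ is simply connected and $H^{\mathrm{odd}}(M)=0$.
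An effective smooth $T^n$-action with a fixed point on a closed connected orientable $2n$-manifold with $H^{\mathrm{odd}}=0$ is locally standard \cite[Theorem 4.1]{MP06}.
So $M$ is quasitoric over $P_1\times P_2$.
By the exact sequence, the isotropy circle of a facet $F\times P_2$ is that of $F$ in $T_1$, and the isotropy circle of a facet $P_1\times F$ projects isomorphically onto that of $F$ in $T_2$.
\end{proof}

\section{$(\ccp)$-bundle type quasitoric manifolds}

\begin{df}
A frame on $V$ is an \textit{$l$-stage tower} if $V$ has a basis $a_1,b_1,\dots,a_l,b_l$ for which the pairs are, up to equivalence,
\[ (a_k,b_k),\qquad (a_k-b_k+\alpha_k,\ a_k+b_k+\beta_k)\qquad(k=1,\dots,l). \]
Here $\alpha_k,\beta_k\in V_{k-1}$, where $V_k:=\langle a_1,b_1,\dots,a_k,b_k\rangle$ and $V_0:=0$.
The $k$-th stage is \textit{untwisted} if $\alpha_k=\beta_k=0$.
\end{df}

The first stage is always untwisted.
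If the $k$-th stage is untwisted, then $\langle a_k,b_k\rangle$ is a base, and the frame on the quotient is an $(l-1)$-stage tower.

A quasitoric manifold homeomorphic to $\ccp$ lies over a quadrilateral, since $b_2=2$.
Its intersection form is definite, so its frame is standard.
In Lemma \ref{lem:bundle} applied to cubes, the block form shows that the classes of the facets $P_1\times F$ span a base carrying the frame of $M_2$, with the frame of $M_1$ on the quotient.
By induction, the frame of a $(\ccp)$-bundle type quasitoric manifold is a tower.

\begin{lem}\label{lem:square}
If a nonzero class $z\in V\otimes\bbC$ has square zero in the complexified ring of a tower, then $z$ is a multiple of $a_k\pm\im b_k$ for an untwisted stage $k$.
\end{lem}

\begin{proof}
In $\Sym^2(V\otimes\bbC)$ we can write
\[ z^2=\sum_j\bigl\{\mu_j(a_j-b_j+\alpha_j)(a_j+b_j+\beta_j)+\nu_j\,a_jb_j\bigr\}. \]
Let $k$ be the largest index with $(\mu_k,\nu_k)\neq(0,0)$, and drop the subscript $k$.
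The right-hand side involves only $V_k$, so $z=pa+qb+r$ with $p,q\in\bbC$ and $r\in V_{k-1}\otimes\bbC$.
The terms of degree two in $a,b$ give $p^2=\mu=-q^2$ and $2pq=\nu$.
Thus $p\neq0$, and after rescaling $z$ we have $p=\mu=1$ and $q=\pm\im$.
The terms of degree one in $a,b$ now give
\[ 2r=\alpha+\beta,\qquad \pm2\im r=\alpha-\beta. \]
Since $\alpha$ and $\beta$ are real, $r$ is both real and purely imaginary.
Therefore $r=\alpha=\beta=0$.
\end{proof}

\begin{prop}\label{prop:tower}
Every graded isomorphism $\varphi$ between the rings of two towers, on $V'$ and $V$, preserves the frames.
\end{prop}

\begin{proof}
The towers have the same number $l$ of stages.
We use induction on $l$, the case $l=0$ being empty.
Since $(a'_1+\im b'_1)^2=0$, Lemma \ref{lem:square} gives
\[ \varphi(a'_1)+\im\varphi(b'_1)=c\,(a_k\pm\im b_k) \]
for an untwisted stage $k$ and a Gaussian integer $c$.
The classes $\varphi(a'_1),\varphi(b'_1)$ are part of a basis of $V$, and their determinant with respect to $a_k,b_k$ is $\pm|c|^2$.
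So $c$ is a unit, and $\varphi$ maps $\{\pm a'_1,\pm b'_1\}$ onto $\{\pm a_k,\pm b_k\}$.
Hence it maps the base $U'=\langle a'_1,b'_1\rangle$ onto the base $U=\langle a_k,b_k\rangle$ and preserves their standard frames.
By induction, $V'/U'\to V/U$ also preserves the frames.
Each pair of a tower is linearly independent, so Lemma \ref{lem:lift} applies.
\end{proof}

Theorem \ref{thm:A} follows from Proposition \ref{prop:tower} and Lemma \ref{lem:realize}.

\section{Frames of quasitoric manifolds over $I^3$}

For a subgroup $U\subset V$, we write $U^3=0$ if every product of three elements of $U$ vanishes in the ring.

\begin{prop}\label{prop:types}
Every frame of rank three is equivalent to a frame of one of the following types.
\begin{itemize}
\item[(I)] There is a subgroup $U$ such that $V=U\oplus\bbZ x_1$, $U^3=0$, and $x_i-y_i\in U$ for all $i$.
\item[(II)] The pairs are $(e,e)$, $(a,b)$, $(a-b+\alpha e,\ a+b+\beta e)$, where $e,a,b$ is a basis and $\alpha,\beta$ are integers, not both zero.
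\item[(III)] The pairs are $(a,\,a-b)$, $(b,\,b-c)$, $(c,\,c-2a)$, where $a,b,c$ is a basis.
\end{itemize}
\end{prop}

\begin{proof}
We first choose which member of each pair to call $x_i$.
Fix an orientation of $V$, and let $\eta=\pm1$ be the product of the determinants of all eight transversals.
Let $\epsilon(x_i)$ be the product over the four transversals which choose $x_i$, and define $\epsilon(y_i)$ likewise.
These signs do not depend on the orientation or on the signs of the members, and $\epsilon(x_i)\epsilon(y_i)=\eta$.
So if $\eta=-1$, we may interchange members to get $\epsilon(x_i)=1$ for all $i$.

Now write the frame as in \eqref{eq:xi}.
Let $N$ be the number of pairs $i<j$ with $\xi_{ij}\xi_{ji}=2$, and put $P=\xi_{12}\xi_{23}\xi_{31}$ and $P'=\xi_{21}\xi_{32}\xi_{13}$.
A transposition of the indices interchanges $P$ and $P'$.
We have $\epsilon(x_k)=1-\xi_{ij}\xi_{ji}$ for $\{i,j,k\}=\{1,2,3\}$, and
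\[ (-1)^N\eta=\det\xi=1-2N+P+P',\qquad PP'=\begin{cases}0&(N<3),\\8&(N=3).\end{cases} \]
If $\eta=-1$, then $N=0$ by our choice, and $P+P'=-2$.
If $\eta=1$, then $P+P'=0$ for $N\leq1$ and $P+P'=4$ for $N\geq2$.
This excludes $N=3$, because no real numbers have sum $4$ and product $8$.
Three cases remain.

\smallskip
\textit{Case 1: $N=0$, $P=-2$, $P'=0$.}
Here $\xi_{21}=\xi_{32}=\xi_{13}=0$.
Permuting the indices cyclically and negating some pairs, we get $\xi_{12}=\xi_{23}=-1$ and $\xi_{31}=-2$.
This is type III.

\smallskip
\textit{Case 2: $N\leq1$, $P=P'=0$.}
Draw an arrow $i\to j$ when $i\neq j$ and $\xi_{ij}\neq0$.
The resulting graph has $N$ directed cycles of length two and none of length three.
If $N=0$, some vertex, say $1$, has no incoming arrow.
If $N=1$, let the cycle be on $\{2,3\}$.
Then $1$ cannot have both an incoming and an outgoing arrow, since they would produce another cycle.

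If $1$ has no incoming arrow, then $U=\langle x_2,x_3\rangle$ is a base of rank two containing $x_1-y_1$.
So $U^3=0$, and the frame is of type I.
Otherwise $N=1$ and $x_1=y_1=:e$, and the frame on $V/\bbZ e$ is standard.
The pairs then have the form given in (II) for some integers $\alpha,\beta$.
If $\alpha=\beta=0$, the frame is of type I with $U=\langle a,b\rangle$.

\smallskip
\textit{Case 3: $N=2$, $P=4$, $P'=0$.}
We may assume $\xi_{12}\xi_{21}=0$, so that $\xi_{21}=0$.
Negating some pairs, we may also assume that $g:=\xi_{31}$ and $h:=\xi_{32}$ lie in $\{1,2\}$.
Then $\xi_{13}=2/g$, $\xi_{23}=2/h$ and $\xi_{12}=2h/g$.
With $C=x_3$, $D=y_3$ and $E=hx_2+x_3$, we have
\[ (gx_1,\,gy_1)=(D-E,\,D+E),\qquad (hx_2,\,hy_2)=(E-C,\,E+C). \]
So $C^2=E^2=D^2$ and $CD=0$ in the ring.
Let $U$ be the intersection of $V$ with the rational span of $C$ and $D$.
Then $U^3=0$, and $U$ contains $x_1+y_1$, $x_2-y_2$ and $x_3-y_3$.
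It has the basis $x_3$, $(gx_1+hx_2)/\gcd(g,h)$.
One of the two coefficients of the last vector is $1$, so $x_1$ or $x_2$ spans a complement of $U$.
After negating $y_1$ and reordering, the frame is of type I.
\end{proof}

\section{Strong cohomological rigidity over $I^3$}

Throughout this section, $M$ and $M'$ are quasitoric manifolds over $I^3$, and $\varphi\colon H^*(M')\to H^*(M)$ is a graded ring isomorphism.
The \textit{type} of a manifold is that of its frame.
Once $M$ is oriented, we regard classes of degree six as integers.
For $v\in V=H^2(M)$, define a quadratic form on $V$ by $Q_v(w)=vw^2$.
We call $v$ \textit{semipositive} if $Q_v$ is positive semidefinite.

\begin{lem}\label{lem:I}
If $M$ and $M'$ are of type {\rm I}, then $\varphi(p_1(M'))=p_1(M)$.
\end{lem}

\begin{proof}
Orient the manifolds compatibly and identify their rings by $\varphi$.
By Poincar\'e duality, we may regard $p=p_1(M)$ and $p'=p_1(M')$ as linear forms on $V$.
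Let $t\colon V\to\bbZ$ be the linear form with kernel $U$ and $t(x_1)=1$.
Since $U^3=0$, the form
\[ B(u,u')=vuu'\qquad(u,u'\in U,\ t(v)=1) \]
does not depend on $v$.
As $U\cong V/\bbZ y_1$, it is the intersection form of the $4$-manifold over the facet belonging to $x_1$.
In particular $B$ is nondegenerate, and Hirzebruch's signature theorem for this submanifold gives $px_1-x_1^3=3\sign B$.
By \eqref{eq:DJ} we have $p=\sum(x_i-y_i)^2$, so $p$ vanishes on $U$.
Hence $p=(x_1^3+3\sign B)\,t$.

Over $\bbQ$, put $z=(x_1+y_1)/2$ and $d=(x_1-y_1)/2\in U\otimes\bbQ$.
Then $t(z)=1$ and $z^2=d^2$, so $z^2U=0$.
These two properties, $t(z)=1$ and $z^2U=0$, determine $z$, because $(z+u)^2u'=2B(u,u')$ for $u,u'\in U\otimes\bbQ$.
We also have $x_1^3=(z+d)^3=z^3+3zd^2=4z^3$.
Therefore
\begin{equation}\label{eq:p1}
p=(4z^3+3\sign B)\,t.
\end{equation}
Replacing $t$ by $-t$ negates both $z$ and $B$.
So the right-hand side of \eqref{eq:p1} depends only on the oriented ring and on $U$.
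If the subgroup $U'$ of $M'$ equals $U$, we conclude that $p=p'$.

Suppose that $U'\neq U$.
The cubic form
\[ (\tau z+u)^3=\tau\bigl(z^3\tau^2+3B(u,u)\bigr)\qquad(\tau\in\bbQ,\ u\in U\otimes\bbQ) \]
then vanishes on a second plane, so the quadratic factor has a linear factor over $\bbQ$.
Its rank is thus at most two, which forces $z^3=0$.
The form $B$ then has a linear factor, so $\sign B=0$.
Thus $p=0$ by \eqref{eq:p1}, and $p'=0$ by symmetry.
\end{proof}

\begin{lem}\label{lem:II}
Let $M$ be of type {\rm II}.
\begin{itemize}
\item[(a)] Some nonzero semipositive class has cube zero.
\item[(b)] No subgroup $U\subset V$ of rank two satisfies $U^3=0$.
\item[(c)] If $M'$ is also of type {\rm II}, then $\varphi$ preserves the frames.
\end{itemize}
\end{lem}

\begin{proof}
The relations are $e^2=0$, $ab=0$ and $b^2-a^2=e\{(\alpha+\beta)a+(\alpha-\beta)b\}$.
Multiplying the last by $e$, $a$ and $b$, we see that $ea^2=eb^2$ generates $H^6(M)$.
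For the corresponding orientation and $w=ra+sb+te$, we obtain
\[ Q_e(w)=r^2+s^2,\qquad w^3=3t(r^2+s^2)-(\alpha+\beta)r^3+(\alpha-\beta)s^3. \]
So $e$ satisfies (a), and $-e$ does so for the other orientation.

Let $U$ be as in (b).
Since $Q_e$ is definite modulo $e$, the plane $U\otimes\bbQ$ does not contain $e$.
It is therefore the graph of a linear function $t=t(r,s)$.
Substituting this in $w^3$ gives the zero polynomial in $r,s$.
At $(r,s)=(1,\im)$ this yields $\alpha=\beta=0$, a contradiction.

For (c), note that a class $w\in V$ with $w^2=0$ satisfies $Q_e(w)=0$, so it is a multiple of $e$.
Hence $\varphi(e')=\pm e$.
The induced map $V'/\bbZ e'\to V/\bbZ e$ preserves the form $r^2+s^2$, so it preserves the standard frames.
Now apply Lemma \ref{lem:lift} to the bases $\bbZ e'$ and $\bbZ e$.
\end{proof}

\begin{lem}\label{lem:III}
Let $M$ be of type {\rm III}.
\begin{itemize}
\item[(a)] Every nonzero semipositive class has positive cube.
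\item[(b)] No subgroup $U\subset V$ of rank two satisfies $U^3=0$.
\item[(c)] If $M'$ is also of type {\rm III}, then $\varphi$ preserves the frames.
\end{itemize}
\end{lem}

\begin{proof}
We use coordinates with respect to the basis $e_1=a$, $e_2=b-a$, $e_3=c-b$.
The relations become $e_1e_2=0$, $(e_1+e_2)e_3=0$ and $(e_2+e_3)^2=e_1^2$.
The first two show that $e_1^2e_3=e_2^2e_3=0$ and $e_1e_3^2=-e_2e_3^2$.
Multiplying the third by $e_1$, $e_2$ and $e_3$ then gives
\[ e_1^3=e_2^3=e_1e_3^2=-e_2e_3^2,\qquad e_3^3=2e_1^3. \]
So $e_1^3$ generates $H^6(M)$, and we orient $M$ by $e_1^3=1$.
For $v=(r,s,t)$ we get
\begin{equation}\label{eq:Q}
Q_v(\rho,\sigma,\tau)=r\rho^2+s\sigma^2+2t\tau(\rho-\sigma)+(r-s+2t)\tau^2.
\end{equation}

We claim that the nonzero semipositive classes $v$ with $v^3\leq4$ are exactly
\[ a=(1,0,0),\qquad b=(1,1,0),\qquad c=(1,1,1), \]
with cubes $1$, $2$ and $4$ respectively.
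If $t=0$, then $v$ is semipositive if and only if $r\geq s\geq0$, and $v^3=r^3+s^3$.
This gives $a$ and $b$.
If $t\neq0$, semipositivity requires $r,s\geq1$.
We then have
\[ Q_v=r\Bigl(\rho+\frac{t}{r}\tau\Bigr)^2+s\Bigl(\sigma-\frac{t}{s}\tau\Bigr)^2+\delta\tau^2,\qquad \delta=r-s+2t-\frac{t^2}{r}-\frac{t^2}{s}, \]
and $v$ is semipositive if and only if $\delta\geq0$.
In that case
\[ v^3=Q_v(v)=\frac{(r^2+t^2)^2}{r}+\frac{(s^2-t^2)^2}{s}+\delta t^2\ \geq\ 4rt^2\ \geq\ 4. \]
We have $v^3=4$ exactly when $r=s=|t|=1$ and $\delta=0$, that is, when $v=c$.
This proves the claim.

For the opposite orientation, the claim holds with $-a,-b,-c$ in place of $a,b,c$.
So (a) follows.
The claim also shows that $\varphi(a',b',c')=\pm(a,b,c)$, which proves (c).

Finally, let $U$ be as in (b).
It meets the plane $t=0$, where $v^3=r^3+s^3$, so $U\otimes\bbQ$ contains $u=(1,-1,0)$.
It also contains a nonzero vector $w=(\rho,0,\tau)$.
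But \eqref{eq:Q} gives $uw^2=\rho^2+2\tau^2\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Proposition \ref{prop:types}, each of $M$ and $M'$ is of type I, II or III.
Parts (b) of Lemmas \ref{lem:II} and \ref{lem:III} distinguish the rings of type I from the others, and parts (a) distinguish type II from type III.
So $M$ and $M'$ have the same type.
Hence $\varphi$ preserves $p_1$, by Lemma \ref{lem:I} for type I, and by parts (c) and Lemma \ref{lem:realize} for the other two types.

The invariance of $w_2$ is a known consequence of Wu's formula.
Indeed, for $u,v\in H^2(M;\bbZ/2)$ we have $w_2uv=\mathrm{Sq}^2(uv)=u^2v+uv^2$.
The products $uv$ span $H^4(M;\bbZ/2)$, so this identity determines $w_2$ from the ring by Poincar\'e duality.
Theorem \ref{thm:Jupp} now gives a homeomorphism $M\to M'$ which induces $\varphi$.
\end{proof}

\end{document}
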